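\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}

\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\RV}{RV}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\TP}{\ensuremath{(\mathrm{TP})}}
\newcommand{\TPs}{\ensuremath{(\mathrm{TP})_{\mathrm{sep}}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
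\newenvironment{restated}[1]{\par\medskip\noindent\textbf{Theorem \ref{#1}.}\itshape}{\par\medskip}

\title{The Range of the Transfer Principle for\\ Stably Embedded Henselian Valued Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Touchard proved for certain Henselian valued fields that an elementary submodel is stably embedded exactly when the extension is separated and the residue field and value group are stably embedded. We determine all complete theories of Henselian valued fields for which this principle holds, allowing, as he does, extra structure on the residue field and on the value group. They are the defectless theories which satisfy the algebraic conditions in Anscombe and Jahnke's description of NIP Henselian valued fields; the residue field need not be NIP. For instance, the principle holds for all finitely ramified fields. It fails for $\mathbb{F}_q((t))$ and for the tame field $\mathbb{F}_p((t^{\mathbb{R}}))$, even without extra structure. We also prove a variant in the presence of defect, and so describe the stably embedded elementary pairs of all NIP Henselian valued fields.
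\end{abstract}

\tableofcontents

\section*{Introduction}

A structure $\M$ is stably embedded in an elementary extension $\N$ when every type over $\M$ realised in $\N$ is definable. For valued fields, one would like to read this property off the residue field, the value group and the algebra of the extension. Consider the following two conditions on an elementary pair $\K\preceq\cL$ of valued fields:
\begin{enumerate}
\item[(I)] $\K$ is stably embedded in $\cL$;
\item[(II)] the extension $\cL/\K$ is separated (Definition \ref{DefSep}), $k_K$ is stably embedded in $k_L$, and $\Gamma_K$ is stably embedded in $\Gamma_L$.
\end{enumerate}
Their equivalence is due to Cubides and Delon \cite{CD16} for algebraically closed valued fields, and to Cubides and Ye \cite{CY21} for real closed valued fields and $p$-adically closed fields. Related reductions appear in the appendix of \cite{Rid19}. Touchard \cite{Tou24} proved it for \emph{benign} theories: Henselian valued fields of equicharacteristic $0$, algebraically closed valued fields and algebraically maximal Kaplansky fields, with arbitrary extra structure on $k$ and on $\Gamma$. He also treated unramified Henselian fields with perfect residue field. Stably embedded pairs are the subject of the theory of beautiful pairs of Cubides, Hils and Ye \cite{CHY26}, which He and Hils \cite{HeH26} have recently developed for separably closed valued fields.

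In this paper we find the exact range of the equivalence. In mixed characteristic, let $v_0$ be the finest coarsening of the valuation $v$ with residue characteristic $0$, and $v_p$ the coarsest one with residue characteristic $p$. We call a non-trivially valued Henselian field \emph{admissible} if it is of one of the following types:
\begin{enumerate}
\item[(A)] it has equicharacteristic $0$;
\item[(B)] it has mixed characteristic, and $(Kv_0,v)$ is defectless and Kaplansky;
\item[(C)] it has equicharacteristic $p>0$, and is separably defectless and Kaplansky;
\item[(D)] it has mixed characteristic, $(K,v_p)$ is finitely ramified, and $(Kv_p,v)$ is trivially valued or of type (C).
\end{enumerate}
This list comes from Anscombe and Jahnke \cite{AJ24}, who showed that a Henselian valued field is NIP if and only if it is admissible and its residue field is NIP. We make no such assumption on the residue field. By an \emph{enriched} valued field we mean one with some extra structure (possibly none) on $k$ and, separately, on $\Gamma$.

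\begin{restated}{ThmTransfer}
For elementary pairs of enriched, admissible and defectless valued fields, \textup{(I)} and \textup{(II)} are equivalent. The same holds for uniform stable embeddedness.
\end{restated}

This contains the above results on elementary pairs. It also covers every finitely ramified Henselian field, whatever its ramification and residue field. For admissible fields with defect, separatedness has to be weakened (Definition \ref{DefAlmost}). In type (C), the correct condition is that the extension of perfect hulls is separated.

\begin{restated}{ThmDefect}
For elementary pairs of enriched admissible valued fields which are not defectless, \textup{(I)} is equivalent to \textup{(II)} with `separated' replaced by `almost separated'.
\end{restated}

In view of \cite{HeH26}, we claim no novelty for the separably closed case. Our main result is that the equivalence extends no further. Say that a complete theory $T$ of valued fields has \TP{} if (I) and (II) are equivalent for all elementary pairs of enriched models of $T$. Say that it has \TPs{} if they are equivalent for all such pairs which are separated.

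\begin{restated}{ThmClass}
Let $T$ be a complete theory of non-trivially valued Henselian fields.
\begin{enumerate}
\item $T$ has \TPs{} if and only if its models are admissible.
\item $T$ has \TP{} if and only if its models are admissible and defectless.
\end{enumerate}
\end{restated}

The proof of necessity needs no description of the definable sets of $T$. It does use enrichments, and we do not know whether every non-admissible theory has a counterexample in the language of valued fields alone. We give such counterexamples for $\mathbb{F}_q((t))$ and $\mathbb{F}_p((t^{\mathbb{R}}))$ in Proposition \ref{PropPure}.

Section \ref{SecPrelim} collects the facts we use. In Section \ref{SecAdm} we prove the two transfer theorems. We argue by uniqueness of heirs, since finitely ramified fields do not eliminate quantifiers down to $k$ and $\Gamma$ \cite{ADJ24}. Section \ref{SecNonAdm} treats non-admissible fields, and ends with the classification and some applications.

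\section{Preliminaries}\label{SecPrelim}

We write $a\equiv_C a'$ if $a$ and $a'$ have the same type over $C$, and $\M\equiv_C\M'$ for elementary equivalence with constants for $C$. The ultrapower of $\M$ by $\U$ is $\M^\U$. Enrichments may be assumed relational.

\subsection{Stable embeddedness}

Let $\M\preceq\N$. Then $\M$ is \emph{stably embedded} in $\N$ if for every formula $\phi(x,y)$ and every $b$ in $N$, the trace $\phi(M,b)$ equals $\psi(M,c)$ for some formula $\psi$ and some $c$ in $M$. Equivalently, $\tp(N/M)$ is definable. It is \emph{uniformly} stably embedded if $\psi$ can be chosen independently of $b$.

For $\M\preceq\M'$, recall that $\tp(a/M')$ is an \emph{heir} of $\tp(a/M)$ if $\tp(M'/Ma)$ is finitely satisfiable in $M$.

\begin{fact}\label{FactHeir}
\begin{enumerate}
\item A type over a model, in any number of variables, is definable if and only if it has a unique heir over every elementary extension \cite[Chapter 11]{Poi00}.
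\item Let $(\N^*,\M^*)$ be a sufficiently saturated elementary extension of the pair $(\N,\M)$. Then $\M$ is uniformly stably embedded in $\N$ if and only if $\M^*$ is stably embedded in $\N^*$ (by compactness; see \cite{Tou24}).
\end{enumerate}
\end{fact}

A union of sorts $P$ is \emph{stably embedded} if every definable relation on $P$ is definable with parameters in $P$. The next lemma is standard. Tuples may be imaginary, and $\kappa$ always denotes an infinite cardinal.

\begin{lemma}\label{LemP}
Let $\M$ be $\kappa^+$-saturated in a countable language, let $P$ be stably embedded, and let $a,a',b$ be tuples of length at most $\kappa$.
\begin{enumerate}
\item There is $P_0\subseteq P$ with $|P_0|\le\kappa$ and $\tp(a/P_0)\vdash\tp(a/P)$.
\item If $a\equiv_P a'$, there is $b'$ with $ab\equiv_P a'b'$.
\item If $a\equiv_P a'$, then $a$ and $a'$ have the same type in any expansion of $\M$ by relations on $P$.
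\end{enumerate}
\end{lemma}

\begin{proof}
For each formula $\theta$, write $\theta(a,P)=\chi(d,P)$ with $d$ in $P$. This equality is part of $\tp(a/d)$, and collecting the tuples $d$ gives (1). For (2), apply (1) to $ab$ and use saturation. By (2), the relation $\equiv_P$ on finite tuples is a back-and-forth system. It preserves the atomic formulas of the expansion, which gives (3).
\end{proof}

\begin{fact}\label{FactNIP}
Ordered abelian groups are NIP \cite{GS84}. An expansion of an NIP structure by externally definable sets is NIP (Shelah). In a countable NIP theory, at most $2^{\aleph_0}$ global types in finitely many variables are finitely satisfiable in a given countable model. For the last two statements, see \cite[Chapters 2 and 3]{Sim15}.
\end{fact}

\subsection{Valued fields}

\paragraph{Notation and languages.}
A valued field $\K=(K,\Gamma_K,k_K,v)$ is a three-sorted structure. Its valuation is non-trivial, although subfields and coarsenings may be trivially valued. When $\K$ is enriched, $k_K$ and $\Gamma_K$ denote the field and the ordered group together with their extra structure. The \emph{full enrichment} $\K^+$ names all relations on $k_K$ and all relations on $\Gamma_K$. Its residue field and value group are trivially stably embedded in all their elementary extensions.

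For a coarsening $u$ of $v$, we write $uK$ and $Ku$ for its value group and residue field. The valuation induced by $v$ on $Ku$ is still denoted by $v$. The coarsenings $v_p$ and $v_0$ correspond to the convex subgroups
\[\Delta_p=\{\gamma : n|\gamma|<v(p)\text{ for all }n\},\qquad \Delta_0=\{\gamma : |\gamma|\le nv(p)\text{ for some }n\}.\]
The perfect hull of a field $E$ is $E^{\perf}$. Degrees of imperfection are taken in $\mathbb{N}\cup\{\infty\}$.

\begin{fact}\label{FactSat}
Let $\K$ be an $\aleph_1$-saturated valued field with valuation ring $\mathcal{O}$.
\begin{enumerate}
\item The group $\mathcal{O}^\times$ is pure-injective \cite{Che76}. Hence $v$ has a cross-section, and any cross-section defined on a pure subgroup of $\Gamma_K$ extends to $\Gamma_K$.
\item In mixed characteristic, $(Kv_0,v_p)$ is maximal with value group isomorphic to $\mathbb{Z}$ or $\mathbb{R}$ \cite[Theorem 1.13]{AK16}.
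\end{enumerate}
\end{fact}

\paragraph{Admissible valued fields.}
A valued field of residue characteristic $p>0$ is \emph{Kaplansky} if its value group is $p$-divisible and its residue field has no finite extension of degree divisible by $p$. We call a field \emph{separably $p$-closed} if it has no finite separable extension of degree divisible by $p$. The following is a well-known consequence of Ostrowski's lemma; compare \cite{JS20,AJ24}.

\begin{fact}\label{FactKap}
A non-trivially valued Henselian field of residue characteristic $p>0$ is separably defectless and Kaplansky if and only if its underlying field is separably $p$-closed.
\end{fact}

Each of the types (A)--(D) is preserved under elementary equivalence, and a composition of two valuations is defectless if and only if both are \cite{AJ24}. Throughout, we put
\[w=\text{the trivial valuation in type (C)},\qquad w=v_p\ \text{ in type (D)}.\]
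The valuation $w$ is defectless and $\emptyset$-definable (in type (D) by Robinson's formula, see \cite{ADJ24}). If $w\neq v$, then $(Kw)^{\perf}$ is an immediate extension of $(Kw,v)$. So an admissible field fails to be defectless exactly when it is of type (C) or (D), $w\ne v$ and $Kw$ is imperfect.

We use relative quantifier elimination in the following form.

\begin{fact}\label{FactQE}
Let $\M,\M'$ be Henselian valued fields with a common valued subfield $F$.
\begin{enumerate}
\item Assume that both are of type \textup{(A)}, or both of type \textup{(B)}, or both of type \textup{(C)} with the same degree of imperfection. Assume that both are separable over $F$, and carry angular components which agree on $F$ and map $F$ to $k_F$. If $(k_M,\Gamma_M)$ and $(k_{M'},\Gamma_{M'})$ are elementarily equivalent over $k_F\cup\Gamma_F$, then $\M\equiv_F\M'$.
\item Assume that both are of type \textup{(A)}. If their leading term structures $\RV_M$ and $\RV_{M'}$ are elementarily equivalent over $\RV_F$, then $\M\equiv_F\M'$.
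\end{enumerate}
These statements remain true for any expansion of $(k,\Gamma)$, respectively of $\RV$, even by new sorts.
\end{fact}

Part (1) is due to Pas \cite{Pas89} in type (A), to Halevi and Hasson \cite[Corollary 4.4]{HH19} in type (B), and to Soto Moreno \cite{Sot25} in type (C), where separability says that $F$ is closed under the parameterised $\lambda$-functions. Part (2) is due to Basarab and Kuhlmann; see \cite{Fle11}. The last sentence is the automatic resplendence of relative quantifier elimination \cite[Proposition A.9]{Rid17}.

\begin{fact}[{\cite[Theorems 26.9 and 28.10]{Mat86}}]\label{FactSmooth}
Let $A\subseteq B$ and $A\subseteq B'$ be discrete valuation rings with a common uniformiser $\pi\in A$. Assume that $B'$ is complete and that $B/\pi B$ is separable over $A/\pi A$. Then every $A$-algebra homomorphism $B/\pi B\to B'/\pi B'$ lifts to an $A$-algebra homomorphism $B\to B'$.
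\end{fact}

\paragraph{Separated extensions.}

\begin{definition}\label{DefSep}
Non-zero elements $c_1,\dots,c_n$ of a valued field are \emph{valuation independent} over a subfield $E$ if $v(\sum x_jc_j)=\min v(x_jc_j)$ for all $x\in E^n$. An extension $E_1/E$ is \emph{separated} if every finite-dimensional $E$-subspace of $E_1$ has a valuation independent basis.
\end{definition}

Valuation independence passes to coarsenings. It is unaffected if each $c_j$ is changed by an element of larger value, and it persists if $E$ is replaced by an immediate extension inside the ambient field.

\begin{fact}[Baur \cite{Bau82}]\label{FactBaur}
Every extension of a maximal valued field is separated.
\end{fact}

Let $E\subseteq E_1,E'$ be subfields of a valued field. We say that $E_1$ is \emph{free from $E'$ over $E$} if $vE_1\cap vE'=vE$ and every tuple of $E_1$ which is valuation independent over $E$ remains so over $E'$. The next computation is familiar from \cite[Chapter 12]{HHM08} and \cite{CHY26}.

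\begin{lemma}\label{LemComp}
Let $E_1,E_2$ be separated extensions of $E$, both free from $E'$ over $E$.
\begin{enumerate}
\item The compositum $E_1E'$ has value group $vE_1+vE'$ and residue field $E_1v\cdot E'v$.
\item Let $\sigma:E_1\to E_2$ be an isomorphism of valued fields over $E$ such that $v(c)\le v(x)\Leftrightarrow v(\sigma c)\le v(x)$ for all $c\in E_1$ and $x\in E'$. Then $\sigma$ extends to an isomorphism of valued fields $E_1E'\to E_2E'$ over $E'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each element of the ring $E_1[E']$ can be written $z=\sum x_jc_j$, with $x_j\in E'$ and with $c_j\in E_1$ valuation independent over $E$. By freeness, $v(z)=\min v(x_jc_j)$. This gives the value group, and shows that $E_1$ and $E'$ are linearly disjoint over $E$. The same holds for $E_2$. Since $\sigma$ preserves the comparisons between the values of terms $xc$, we get (2).

An element of value $0$ in $E_1E'$ is a quotient of two such sums, both of value $0$ after division by a suitable term. If a term $x_jc_j$ has value $0$, then $v(c_j)\in vE$. So this term is the product of an element of $E_1$ and an element of $E'$, both of value $0$. This gives the residue field.
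\end{proof}

\section{Admissible valued fields}\label{SecAdm}

We first prove an Ax--Kochen--Ershov principle over a subfield. We then deduce from it the two directions of the transfer principle.

\subsection{Elementary equivalence over a subfield}

For finitely ramified fields, statements close to the following one are proved in \cite{ADJ24}. We need to allow compositions and enrichments.

\begin{proposition}\label{PropAKE}
Let $\M,\M'$ be enriched admissible valued fields of the same type, with a common valued subfield $F$. Assume that:
\begin{enumerate}
\item[(a)] $k_M\equiv_{k_F}k_{M'}$ and $\Gamma_M\equiv_{\Gamma_F}\Gamma_{M'}$;
\item[(b)] $\Gamma_F$ is pure in $\Gamma_M$;
\item[(c)] in types \textup{(C)} and \textup{(D)}, the fields $Mw$ and $M'w$ are separable over $Fw$ and have the same degree of imperfection;
\item[(d)] in type \textup{(D)}, some $\pi\in F$ has least positive $w$-value in both $M$ and $M'$, and $v_0F$ is pure in $v_0M$.
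\end{enumerate}
Then $\M\equiv_F\M'$.
\end{proposition}

To check the last condition in (d), we will use that $\gamma\in\Gamma$ is divisible by $n$ modulo $\Delta_0$ if and only if
\begin{equation}\label{EqDiv}
\gamma\in n\Gamma+[-\rho,\rho]\quad\text{for some }\rho\in\mathbb{N}\cdot v(p).
\end{equation}
In particular, that condition holds when $F$ is an elementary submodel of $\M$, and it is preserved when $\M$ is replaced by an elementary extension.

\begin{proof}
\emph{Types \textup{(A)}, \textup{(B)} and \textup{(C)}.} We may replace the triple $(\M,\M',F)$ by an $\aleph_1$-saturated elementary extension. By (a) and (b), $\Gamma_F$ is also pure in $\Gamma_{M'}$. Choose a cross-section of $F$ and extend it to $M$ and to $M'$ by Fact \ref{FactSat}. Fact \ref{FactQE}(1) applies to the associated angular components. Note that this argument works for any expansion of $(k,\Gamma)$, with (a) read as elementary equivalence of the expansions over $k_F\cup\Gamma_F$.

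\emph{Type \textup{(D)}.} For $u\in\{w,v_0\}$, let $\M_u$ be the structure made of the field $Mu$, the enriched field $k_M$ and the whole enriched group $\Gamma_M$, together with the valuation and residue maps of $(Mu,v)$. We go from $\M_w$ to $\M_{v_0}$ and then to $\M$. The field $F$ stays fixed.

By the Keisler--Shelah theorem, after passing to ultrapowers there are isomorphisms $k_M\simeq k_{M'}$ and $\Gamma_M\simeq\Gamma_{M'}$ over $k_F$ and $\Gamma_F$. The second fixes $v(p)$, so it respects $\Delta_p$. We deduce that $\M_w$ and $\M'_w$ are elementarily equivalent over $Fw\cup\Gamma_F$. This is clear if $w=v$. Otherwise, apply the case of type (C) to $Mw$ and $M'w$ over $Fw$. Here $\Gamma_F\cap\Delta_p$ is pure in $\Delta_p$, and we regard $\Gamma$, with constants for $\Gamma_F$, as part of an expansion of $(k,\Delta_p)$.

Since $w$ is definable, we can take further ultrapowers and assume that there is an isomorphism $\alpha:\M_w\to\M'_w$ over $Fw\cup\Gamma_F$, and that $M$ and $M'$ are $\aleph_1$-saturated as valued fields. Let $A,B,B'$ be the valuation rings of $w$ on $Fv_0$, $Mv_0$ and $M'v_0$. They are discrete with uniformiser $\pi$, and $B,B'$ are complete by Fact \ref{FactSat}. By (c) and Fact \ref{FactSmooth}, the map $\alpha:Mw\to M'w$ lifts to an $A$-algebra homomorphism $B\to B'$. This lift fixes $\pi$ and is bijective modulo $\pi$, so it is bijective by completeness. It is compatible with $\alpha$ on $\Gamma$, because $\alpha$ fixes $v(\pi)$ and the value of a unit of $B$ depends only on its residue in $Mw$. We obtain an isomorphism $\M_{v_0}\to\M'_{v_0}$ over $Fv_0\cup\Gamma_F$, still denoted by $\alpha$.

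Let $R=M^\times/(1+\mathfrak{m}_{v_0})$ be the group of leading terms for $v_0$, and define $R'$ and $R_F$ in the same way. There is an exact sequence
\[1\longrightarrow U\longrightarrow R\overset{v}{\longrightarrow}\Gamma_M\longrightarrow 0,\]
where $U$ is the group of elements of value $0$ in $(Mv_0,v)$, and a similar one with $U'$ and $R'$. Put $G=(Mv_0)^\times\cdot R_F\subseteq R$. As $(Mv_0)^\times\cap R_F=(Fv_0)^\times$, the map $\alpha$ and the identity of $R_F$ define a homomorphism $h:G\to R'$, and $v\circ h=\alpha\circ v$.

By (d), $R/G\simeq v_0M/v_0F$ is torsion-free, so $G$ is pure in $R$. The group $U'$ is the quotient of $\mathcal{O}_{M'}^\times$ by the divisible subgroup $1+\mathfrak{m}_{v_0}$. It is therefore isomorphic to a direct summand of $\mathcal{O}_{M'}^\times$, and is pure-injective. Let $s:\Gamma_{M'}\to R'$ come from a cross-section. The homomorphism
\[G\to U',\qquad x\mapsto h(x)/s(\alpha(v(x)))\]
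extends to $R$. Hence $h$ extends to $R$, still with $v\circ h=\alpha\circ v$. It maps $U$ bijectively onto $U'$, so it is an isomorphism by the five lemma.

Thus $h$ is an isomorphism over $R_F$ between the leading term structures of $(M,v_0)$ and $(M',v_0)$. The valuation $v$ and the enriched sorts $k$ and $\Gamma$ form an expansion of these structures, and $h$ respects it. We conclude by Fact \ref{FactQE}(2).
\end{proof}

\begin{corollary}\label{CorPure}
Let $\K$ be enriched and admissible. Every subset of $k_K^n$ definable in $\K$ is definable in $k_K$, and likewise for $\Gamma_K$. Hence, if $\K$ is stably embedded in $\cL\succeq\K$, so are $k_K$ in $k_L$ and $\Gamma_K$ in $\Gamma_L$.
\end{corollary}

\begin{proof}
Let $\M\succeq\K$, and let $e,e'\in k_M^n$ have the same type over $k_K$ in the structure $k_M$. Apply Proposition \ref{PropAKE} to the enrichments $(\M,e)$ and $(\M,e')$, with $F=K$. We get $e\equiv_K e'$, and the statement follows by compactness. The proof for $\Gamma$ is identical.
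\end{proof}

\subsection{Necessity of separatedness}

\begin{definition}\label{DefAlmost}
Let $\K\preceq\cL$ be admissible and not defectless. The extension is \emph{almost separated} if $L/K$ is separated for $w$ and $(Lw)^{\perf}/(Kw)^{\perf}$ is separated for $v$.
\end{definition}

\begin{lemma}\label{LemMax}
Every enriched admissible $\K$ has an elementary extension $\K'$ such that:
\begin{enumerate}
\item if $\K$ is defectless, then $\K'$ is maximal;
\item otherwise, $(K',w)$ and $((K'w)^{\perf},v)$ are maximal.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases we construct an immediate extension of the same type which satisfies (c) over $F=K$, and give it the enrichment of $\K$. Conditions (a), (b) and (d) are then trivial, so the extension is elementary by Proposition \ref{PropAKE}.

(1) Take a maximal immediate extension. It is Henselian and defectless, hence of the same type as $\K$. In types (C) and (D), either $w=v$ and $K'w=Kw$, or both $Kw$ and $K'w$ are defectless Kaplansky fields and so are perfect.

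(2) Put $E=Kw$ and let $N$ be a maximal immediate extension of $(E,v)$. It is perfect and separably $p$-closed. Let $Z$ be a transcendence basis of $N/E$, and let $E'$ be the relative separable closure of $E(Z^{1/p^\infty})$ in $N$. Then $N=(E')^{\perf}$, so $E'$ is Henselian and separably $p$-closed. A $p$-basis of $E$ is also a $p$-basis of $E(Z^{1/p^\infty})$ and of $E'$. Thus $E'$ is separable over $E$, with the same degree of imperfection. In type (C), take $K'=E'$. In type (D), take a maximal extension of $(K,w)$ with value group $wK$ and residue field $E'$ (see \cite[Theorem 2.14]{Kuh04}), and compose its valuation with that of $E'$.
\end{proof}

Passing to a maximal elementary extension is the idea of the corresponding proof in \cite{Tou24}, where it is credited to Cubides and Hils.

\begin{proposition}\label{PropNec}
Let $\K$ be enriched, admissible and stably embedded in $\cL\succeq\K$. Then $\cL/\K$ is separated if $\K$ is defectless, and almost separated otherwise.
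\end{proposition}

\begin{proof}
Take $\K'$ as in Lemma \ref{LemMax}. For a tuple $c$ of $\cL$, possibly imaginary, let $c'$ realise the extension of $\tp(c/K)$ to $K'$ with the same defining scheme. A statement obtained from a formula in $c$ by quantifying over $K$ translates, through this scheme, into a sentence about $\K$. So it holds if and only if the same statement holds for $c'$ and $K'$.

Assume that $\K$ is defectless, and let $c\in L^n$ be linearly independent over $K$. Then $c'$ is linearly independent over $K'$. By Fact \ref{FactBaur}, there is $g\in\mathrm{GL}_n(K')$ such that $gc'$ is valuation independent over $K'$. This statement transfers back to $c$ and $K$. Hence $\cL/\K$ is separated.

If $\K$ is not defectless, the same argument shows that $L/K$ is separated for $w$. Put $E=Kw$ and $E'=K'w$, and let $c$ be an $n$-tuple of $(Lw)^{\perf}$ which is linearly independent over $E^{\perf}$. Applying a power of the Frobenius, we may assume that $c$ lies in $Lw$. For fixed $m$, quantifiers over $E^{1/p^m}$ can be expressed by raising to the power $p^m$. Hence $c'$ is linearly independent over $(E')^{\perf}$. By Fact \ref{FactBaur}, for some $m$ there is $g\in\mathrm{GL}_n((E')^{1/p^m})$ such that $gc'$ is valuation independent over $(E')^{1/p^m}$. The same then holds for $c$ and $E^{1/p^m}$. The resulting basis stays valuation independent over the immediate extension $E^{\perf}$.
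\end{proof}

\subsection{Reduction to the residue field and the value group}

\begin{proposition}\label{PropSuf}
Let $\K\preceq\cL$ be enriched and admissible, with $\cL/\K$ separated or almost separated. If $k_K$ is stably embedded in $k_L$ and $\Gamma_K$ in $\Gamma_L$, then $\K$ is stably embedded in $\cL$.
\end{proposition}

\begin{proof}
Let $\K\preceq\K'\preceq\M$, and let $\cL_1,\cL_2\preceq\M$ realise two heirs of $\tp(L/K)$ over $K'$. Let $\sigma:\cL_1\to\cL_2$ be the corresponding isomorphism over $K$. By Fact \ref{FactHeir}, it suffices to show that $\sigma\cup\mathrm{id}_{K'}$ is elementary. We repeatedly use that
\begin{equation}\label{EqFS}
\tp(K'/L_i)\text{ is finitely satisfiable in }K.
\end{equation}
In the structure $k_M$, the types of $k_{L_1}$ and $k_{L_2}$ over $k_{K'}$ are heirs of the same definable type, so they are equal. The same holds in $\Gamma_M$. Thus
\begin{equation}\label{EqAux}
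\sigma\cup\mathrm{id}\text{ induces partial elementary maps of }k_M\text{ and of }\Gamma_M.
\end{equation}

\emph{Step 1: the compositum.} Put $F=L_1K'$. We show that $\sigma\cup\mathrm{id}$ extends to an isomorphism of valued fields $f:F\to L_2K'$, and that
\begin{equation}\label{EqComp}
\Gamma_F=\Gamma_{L_1}+\Gamma_{K'},\qquad k_F=k_{L_1}k_{K'},\qquad Fw=L_1w\cdot K'w\ \text{ in types (C) and (D)}.
\end{equation}
By \eqref{EqFS}, $L_i$ is free from $K'$ over $K$, both for $v$ and for the definable valuation $w$. For the same reason, $(L_iw)^{\perf}$ is free from $(K'w)^{\perf}$ over $(Kw)^{\perf}$. In each of these three settings, the condition on values in Lemma \ref{LemComp}(2) follows from \eqref{EqAux}. For $w$, we use here that an elementary map which fixes $v(p)$ respects $\Delta_p$.

If $\cL/\K$ is separated, apply Lemma \ref{LemComp} to $v$, and in types (C) and (D) also to $w$. Suppose that it is almost separated. Applied to $w$, the lemma gives an isomorphism $f$ which preserves $w$, and shows that $wF=wL_1+wK'$ and $Fw=L_1w\cdot K'w$. Now apply it to the perfect hulls, which are immediate over $L_iw$ and $K'w$. It shows that the map induced by $f$ on $Fw$ preserves $v$, and that $Fw$ has value group $v(L_1w)+v(K'w)$ and residue field $k_{L_1}k_{K'}$. Hence $f$ preserves $v$, and \eqref{EqComp} holds.

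It remains to check the hypotheses of Proposition \ref{PropAKE} for the two embeddings $\mathrm{id}$ and $f$ of $F$ in $\M$. Condition (a) follows from \eqref{EqAux} and \eqref{EqComp}.

\emph{Step 2: conditions \textup{(b)} and \textup{(d)}.} Let $\gamma\in\Gamma_{L_1}$, $\gamma'\in\Gamma_{K'}$ and $0\le\rho\in\Gamma_K$ satisfy $\gamma+\gamma'\in n\Gamma_M+[-\rho,\rho]$. By \eqref{EqFS}, there is $\gamma_0\in\Gamma_K$ such that
\[\gamma+\gamma_0\in n\Gamma_M+[-\rho,\rho],\qquad\text{and hence}\qquad\gamma'-\gamma_0\in n\Gamma_M+[-2\rho,2\rho].\]
These two statements have witnesses in the elementary submodels $\cL_1$ and $\K'$ respectively. So $\gamma+\gamma'\in n\Gamma_F+[-3\rho,3\rho]$. The case $\rho=0$ gives (b). By \eqref{EqDiv}, the multiples of $v(p)$ give the purity in (d). The element $\pi$ can be taken in $K$.

\emph{Step 3: condition \textup{(c)}.} Let $B_0$ be a $p$-basis of $Kw$. Extend it to $p$-bases $B_0\sqcup B_1$ of $L_1w$ and $B'$ of $K'w$. Each of these is $p$-independent in $Mw$. Suppose that $B'\sqcup B_1$ is not. Then there are distinct $b_1,\dots,b_r\in B_1$ and a finite tuple $b'$ of $B'$ with
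\[b_r\in(Mw)^p(b',b_1,\dots,b_{r-1}).\]
By \eqref{EqFS}, we can replace $b'$ by a tuple of $Kw=(Kw)^p(B_0)$. This contradicts the $p$-independence of $B_0\sqcup B_1$. So, by \eqref{EqComp}, $B'\sqcup B_1$ is a $p$-basis of $Fw$ which remains $p$-independent in $Mw$. Thus $Mw$ is separable over $Fw$. The same argument applies to $f(F)=L_2K'$.

By Proposition \ref{PropAKE}, $f$ is elementary.
\end{proof}

\begin{theorem}\label{ThmTransfer}
Let $\K\preceq\cL$ be enriched, admissible and defectless valued fields. The following are equivalent:
\begin{enumerate}
\item $\K$ is stably embedded (resp.\ uniformly stably embedded) in $\cL$;
\item $\cL/\K$ is separated, and $k_K$ and $\Gamma_K$ are stably embedded (resp.\ uniformly stably embedded) in $k_L$ and $\Gamma_L$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{ThmDefect}
Let $\K\preceq\cL$ be enriched admissible valued fields which are not defectless. The following are equivalent:
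\begin{enumerate}
\item $\K$ is stably embedded in $\cL$;
\item $\cL/\K$ is almost separated, and $k_K$ and $\Gamma_K$ are stably embedded in $k_L$ and $\Gamma_L$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of both theorems]
Combine Corollary \ref{CorPure} with Propositions \ref{PropNec} and \ref{PropSuf}. For the uniform statement, note that separatedness is first order in the language of pairs. Pass to a sufficiently saturated pair, and apply Fact \ref{FactHeir}(2) to $\K$, to $k_K$ and to $\Gamma_K$.
\end{proof}

\section{Non-admissible valued fields}\label{SecNonAdm}

We show that \TPs{} fails for every non-admissible theory. Ultrapowers supply separated pairs, and Artin--Schreier extensions supply many traces on the smaller model. If the residue field is finite, it is enough to count these traces. If it is infinite, we show that their definability would link $k$ to $\Gamma$, while \TPs{} forces these sorts to be orthogonal.

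\subsection{Separated ultrapowers}

\begin{lemma}\label{LemUltra}
Let $\K$ be any $\kappa^+$-saturated valued field, and let $\U$ be an ultrafilter on a set of size at most $\kappa$. Then $\K^\U/\K$ is separated.
\end{lemma}

\begin{proof}
By \L o\'s's theorem, for every field extension $E'/E$, the fields $E^\U$ and $E'$ are linearly disjoint over $E$.

Let $c_1,\dots,c_n\in K^\U$ be linearly independent over $K$. Choose a non-trivially valued subfield $E\subseteq K$ of size at most $\kappa$ such that all $c_j$ lie in $E^\U$, and let $N$ be a maximal immediate extension of $E$. In $N^\U$, the $c_j$ are linearly independent over $N$. By Fact \ref{FactBaur}, there are $m_{lj}\in N$ such that the $n$ elements $b_l=\sum_jm_{lj}c_j$ are valuation independent over $N$. Let $W\subseteq N$ be the $E$-span of $1$ and the $m_{lj}$.

We extend the inclusion $E\subseteq K$ to an $E$-linear map $\iota:W\to K$ which preserves values, one dimension at a time. Suppose that $\iota$ is defined on $W_0\supseteq E$, and let $a\in W\setminus W_0$. The conditions
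\[v(x-\iota b)\ge v(a-b)\qquad(b\in W_0)\]
are finitely satisfiable: take $x=\iota b$ with $v(a-b)$ largest. So they have a solution $x\in K$. As $N/E$ is immediate, for each $b\in W_0$ there is $b'\in W_0$ with $v(a-b')>v(a-b)$. Then $v(x-\iota b)=v(\iota b'-\iota b)=v(a-b)$. We can therefore put $\iota a=x$.

The map $\iota^\U:W^\U\to K^\U$ is $E^\U$-linear and preserves values. It sends $b_l$ to $b_l'=\sum_j\iota(m_{lj})c_j$, which lies in the $K$-span of the $c_j$. As $N^\U/E^\U$ is immediate, there are $z_l\in E^\U$ with $v(b_l-z_l)>v(z_l)$. Then also $v(b'_l-z_l)>v(z_l)$.

The $z_l$ are valuation independent over $E$. This means the following: group them by their values modulo $\Gamma_E$, and rescale each group by elements of $E$ to a common value; then the residues of the quotients by one member of the group are linearly independent over $k_E$. Now $\Gamma_E^\U\cap\Gamma_K=\Gamma_E$, and $k_E^\U$ is linearly disjoint from $k_K$ over $k_E$. So the $z_l$ are valuation independent over $K$. Hence so are the $b'_l$, and they form the required basis.
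\end{proof}

\subsection{Artin--Schreier extensions}

The first lemma isolates the algebraic part of an argument of Anscombe and Jahnke \cite{AJ24}.

\begin{lemma}\label{LemWild}
Let $T$ be a complete non-admissible theory of Henselian valued fields. Then some model of $T$ has a coarsening $u\neq v$ whose residue field has characteristic $p>0$ and is not separably $p$-closed.
\end{lemma}

\begin{proof}
Suppose not, and let $\K\models T$ be $\aleph_1$-saturated. We show that $\K$ is admissible. In equicharacteristic $0$ it is of type (A). In equicharacteristic $p$, the trivial coarsening and Fact \ref{FactKap} show that it is of type (C).

In mixed characteristic, $(Kv_0,v_p)$ is maximal with value group $\mathbb{Z}$ or $\mathbb{R}$. In the first case, either $v_p=v$ or $Kv_p$ is separably $p$-closed, so $\K$ is of type (D). In the second case, let $(K^*,v,u)$ be an $\aleph_1$-saturated elementary extension of $(K,v,v_p)$. Some $x\in K^*$ satisfies $0<nu(x)<u(p)$ for all $n\geq1$, so the valuation $v_p$ of $K^*$ is strictly coarser than $u$. By assumption, $K^*v_p$ is separably $p$-closed. By Fact \ref{FactKap}, applied to $(K^*v_p,u)$, the field $K^*u$ has no finite extension of degree divisible by $p$. The same then holds for $Kv_p$, so $(Kv_0,v_p)$ is defectless and Kaplansky. Using Fact \ref{FactKap} in both directions, so is $(Kv_0,v)$. Thus $\K$ is of type (B).
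\end{proof}

The second lemma is a form of the theorem of Kaplan, Scanlon and Wagner \cite{KSW11} that Artin--Schreier extensions give the independence property. The use of Moore matrices follows Bays's appendix to \cite{CH21}. We write $\wp(x)=x^p-x$, and $E_\infty=\bigcap_nE^{p^n}$ for the largest perfect subfield of $E$.

\begin{lemma}\label{LemShatter}
Let $E$ be a field of characteristic $p$ which is not separably $p$-closed, with $E_\infty$ infinite. There is a formula $\phi(y,t)$ in the language of rings such that, for all finite disjoint $S,S'\subseteq E_\infty$, some tuple $y$ of $E$ satisfies $\phi(y,t)$ for all $t\in S$ and for no $t\in S'$.
\end{lemma}

\begin{proof}
Some finite Galois extension of $E$ has an automorphism of order $p$ over $E$. Its fixed field $E_1$ satisfies $\wp(E_1)\ne E_1$. Let $\phi(y,t)$ express that $y_1/(y_2-t)\in\wp(E_1)$, where $y$ consists of the coordinates of $y_1\in E_1$, an element $y_2\in E$, and the parameters needed to interpret $E_1$ in $E$.

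Let $t_1,\dots,t_n$ enumerate $S\cup S'$. The rational functions $1/(X-t_i)$ are linearly independent over $\mathbb{F}_p$. So, for all but finitely many $y_2\in E_\infty$, the same is true of the elements $b_i=1/(y_2-t_i)$. By Moore's determinant criterion, the matrix $(b_i^{1/p^m})_{1\le i\le n,\,0\le m<n}$ is then invertible. Given any $x_1,\dots,x_n\in E_1$, solve $\sum_mb_i^{1/p^m}c_m=x_i$ with $c_m\in E_1$, and put $y_1=\sum_mc_m^{p^m}$. Then
\[b_iy_1=\sum_m\bigl(b_i^{1/p^m}c_m\bigr)^{p^m}\equiv x_i\pmod{\wp(E_1)}.\]
Take $x_i=0$ if $t_i\in S$, and $x_i\notin\wp(E_1)$ if $t_i\in S'$.
\end{proof}

In the next two subsections, $T$ is a complete non-admissible theory of Henselian valued fields. Take a model as in Lemma \ref{LemWild}, enrich it by the convex subgroup $\Delta\ne0$ corresponding to $u$, and call the resulting theory $T_0$. In a $\kappa^+$-saturated model $\K$ of $T_0$, Lemma \ref{LemShatter} applies to the interpretable field $E=Ku$. By saturation:
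\begin{equation}\label{EqShatter}
\text{if }S\subseteq A\subseteq E_\infty\text{ and }|A|\le\kappa,\text{ then }S=\{t\in A:\phi(y,t)\}\text{ for some }y\text{ in }E.
\end{equation}
For an ultrafilter $\U$ on such a set $A$, put
\[X_\U=\bigl\{y\in E^{|y|} : \{t\in A:\phi(y,t)\}\in\U\bigr\}.\]
This is the trace on $\K$ of a set definable in $\K^\U$.

\subsection{Finite residue field}

\begin{proposition}\label{PropFinite}
If the residue field is finite, then $T$ does not have \TPs.
\end{proposition}

\begin{proof}
Let $\K\models T_0$ be $\aleph_1$-saturated of size $2^{\aleph_0}$. We define expansions $\Gamma_m$ of $\Gamma_K$, starting with $\Gamma_0=(\Gamma_K,\Delta)$. To obtain $\Gamma_{m+1}$, add a predicate for every trace on $\Gamma_K$ of a set definable in an ultrapower of $\Gamma_m$ with countable index set.

By induction and Fact \ref{FactNIP}, each $\Gamma_m$ is NIP and has a language of size at most $2^{\aleph_0}$. Indeed, a trace is given by a formula, a countable sequence of parameters, and the average type of this sequence along the ultrafilter, taken in a countable sublanguage containing the formula. There are at most $2^{\aleph_0}$ choices for each of the three.

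Enrich $\K$ by all these predicates. For every ultrafilter $\U$ on a countable set, $\Gamma_K$ is now stably embedded in $\Gamma_K^\U$. By Lemma \ref{LemUltra}, the pair $\K\preceq\K^\U$ satisfies (II). Fix a countably infinite $A\subseteq E_\infty$. By \eqref{EqShatter}, the $2^{2^{\aleph_0}}$ ultrafilters on $A$ give distinct sets $X_\U$. But $\K$ has only $2^{\aleph_0}$ definable sets, so (I) fails for some $\U$.
\end{proof}

\subsection{Infinite residue field}

\begin{lemma}\label{LemOrth}
Assume that $T$ has \TPs. Then, in every enriched model of $T$, every definable $Z\subseteq k^m\times\Gamma^n$ has only finitely many distinct fibres $Z_\gamma\subseteq k^m$.
\end{lemma}

\begin{proof}
Suppose not. We may assume that the language and the model are countable. Choose a map $h:\Gamma\to\Gamma^n$ such that the fibres $Z_{h(\delta)}$ are pairwise distinct. Choose $R\subseteq k\times k^m$ such that $e\mapsto R_e$ is a bijection from $k$ onto the set of these fibres. Enrich $\Gamma$ by $h$ and $k$ by $R$. The formula $R_e=Z_{h(\delta)}$ then defines a bijection between $k$ and $\Gamma$.

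Let $\K$ be an $\aleph_1$-saturated elementary extension of this structure, and let $\K^\circ$ be its enrichment by all relations on $k_K$. Because of the bijection, $\K^\circ$ and $\K^+$ are interdefinable, and so are their ultrapowers. Let $\U$ be a non-principal ultrafilter on $\mathbb{N}$. By Lemma \ref{LemUltra} and \TPs, the structure $\K^+$ is stably embedded in its ultrapower by $\U$. Hence so is $\K^\circ$. By \TPs{} applied to $\K^\circ$, the value group of $\K^\circ$ is stably embedded in its ultrapower.

This value group is the $\aleph_1$-saturated structure $\Gamma_K$. A strictly increasing sequence $(\gamma_i)_{i\in\mathbb{N}}$ gives an element of the ultrapower which cuts out the set $\bigcup_i(-\infty,\gamma_i)$. By saturation this set is not definable, a contradiction.
\end{proof}

\begin{proposition}\label{PropInfinite}
If the residue field is infinite, then $T$ does not have \TPs.
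\end{proposition}

\begin{proof}
Assume that it does. We first make $P=k\cup\Gamma$ stably embedded. Take a countable model of $T_0$. For each formula $\theta(x,z)$ with $x$ in $k$, add a relation on $k^{|x|}\times k$ whose fibres are exactly the sets $\theta(k,b)$. Do the same for $\Gamma$, and repeat $\omega$ times. In every model of the resulting countable theory $T_1$, both $k$ and $\Gamma$ are stably embedded. By Lemma \ref{LemOrth}, every definable subset of $k^m\times\Gamma^n$ is a finite union of products of definable sets. So $P$ is stably embedded.

Put $\kappa=(2^{\aleph_0})^+$, and let $\K\models T_1$ be $\kappa^+$-saturated. For a set defined over $\K_0\preceq\K$, the factors in these products can be defined over $K_0$. Hence, for tuples $\gamma,\gamma'$ of $\Gamma$ and $e,e'$ of $k$,
\begin{equation}\label{EqOrth}
\gamma\equiv_{K_0}\gamma'\ \Rightarrow\ \gamma\equiv_{K_0\cup k}\gamma',\qquad e\equiv_{K_0}e'\ \Rightarrow\ e\equiv_{K_0\cup\Gamma}e'.
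\end{equation}
Types, $\acl$ and $\dcl$ are computed in $\K^{\mathrm{eq}}$.

\begin{claim}
If $A\subseteq E_\infty$ has size $\kappa$, then $A\cap\acl(Pc)$ has size $\kappa$ for some finite tuple $c$.
\end{claim}

Let $\U$ be an ultrafilter on $A$ all of whose members have size $\kappa$. By Lemma \ref{LemUltra} and \TPs, the set $X_\U$ is definable in $\K^+$ over a finite tuple $c$. By Lemma \ref{LemP}(3), membership in $X_\U$ depends only on the type over $Pc$.

Suppose that $A'=A\setminus\acl(Pc)$ belongs to $\U$, and regard $A'$ as a tuple. Choose $P_0$ for $A'c$ as in Lemma \ref{LemP}(1). No element of $A'$ is algebraic over $P_0c$. By P.~M.~Neumann's lemma and saturation, there is $A''\equiv_{P_0c}A'$ disjoint from $A'$. Then $A''\equiv_{Pc}A'$, and $A''\subseteq E_\infty$. By \eqref{EqShatter}, choose $y$ such that $\phi(y,t)$ holds on all of $A'$ and nowhere on $A''$. By Lemma \ref{LemP}(2), choose $y'$ with $A'y'\equiv_{Pc}A''y$. Then $y\equiv_{Pc}y'$, while $y\in X_\U$ and $y'\notin X_\U$. This contradiction proves the claim.

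\medskip
The residue field $k$ and the value group $\Delta$ of $(E,v)$ are infinite. By saturation, $E_\infty$ contains elements $(a_i)_{i<\kappa}$ of value $0$ with distinct residues, and elements $(b_i)_{i<\kappa}$ with distinct values. Apply the claim to each family and reindex. We may then assume that all $a_i$ and $b_i$ lie in $\acl(Pc)$ for a single finite $c$.

We next replace $\acl$ by $\dcl$. Choose a finite tuple $d_i$ of $P$, containing the residue of $a_i$, with $a_i\in\acl(d_ic)$. The sets of conjugates of $a_i$ over $d_ic$ are finite, pairwise disjoint and contained in $E_\infty$. By \eqref{EqShatter}, a single instance of $\phi$ picks out $a_i$ in the $i$-th set, for every $i$. We do the same for the $b_i$, using their values. So there is a countable $\K_0\preceq\K$ such that
\[a_i=f_i(e_i,\gamma_i),\qquad b_i=g_i(e'_i,\gamma'_i),\]
where $f_i,g_i$ are $K_0$-definable functions, $e_i,e_i'$ are tuples of $k$, and $\gamma_i,\gamma_i'$ are tuples of $\Gamma$. As $\kappa>2^{\aleph_0}$ is regular, we may assume that $f_i=f$, $g_i=g$, $\tp(\gamma_i/K_0)$ and $\tp(e'_i/K_0)$ do not depend on $i$. Put
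\[a_i^*=f(e_i,\gamma_0),\qquad b_i^*=g(e'_0,\gamma'_i).\]
By \eqref{EqOrth}, we have $a_i^*\equiv_k a_i$ and $b_i^*\equiv_\Gamma b_i$. So these elements lie in $E_\infty$, the $a_i^*$ have distinct residues, and the $b_i^*$ have distinct values.

By saturation, some $\lambda\in E_\infty$ lies outside the field they generate. The elements $a_i^*+\lambda b_j^*$ are then pairwise distinct. By \eqref{EqShatter}, there is $y$ such that $\phi(y,a_i^*+\lambda b_j^*)$ holds if and only if $i=j$. The definable set
\[Z=\{(e,\gamma):\phi(y,\,f(e,\gamma_0)+\lambda g(e'_0,\gamma))\}\]
contains $(e_i,\gamma'_j)$ if and only if $i=j$. It has infinitely many distinct fibres, contradicting Lemma \ref{LemOrth}.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{ThmClass}
Let $T$ be a complete theory of non-trivially valued Henselian fields.
\begin{enumerate}
\item $T$ has \TPs{} if and only if its models are admissible.
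\item $T$ has \TP{} if and only if its models are admissible and defectless.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Admissible theories have \TPs{} by Corollary \ref{CorPure} and Proposition \ref{PropSuf}. The converse is given by Propositions \ref{PropFinite} and \ref{PropInfinite}.

(2) By (1) and Theorem \ref{ThmTransfer}, it remains to refute \TP{} when $T$ is admissible and not defectless. Take a model $\K$ with the properties in Lemma \ref{LemMax}(2). Every elementary extension of $\K^+$ is almost separated by Fact \ref{FactBaur}, so $\K^+$ is stably embedded in it by Theorem \ref{ThmDefect}. Since $\K$ is not defectless, it is not maximal. So it has a pseudo-Cauchy sequence without a pseudo-limit, and some elementary extension of $\K^+$ contains a pseudo-limit $a$. The set $v(a-K)$ has no maximum. If $K+Ka$ had a valuation independent basis, exchanging one of its members for $1$ and rescaling the other would give one of the form $1,\,a-x$. Then $v(a-x)$ would be a maximum. So this extension satisfies (I) and is not separated.
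\end{proof}

\subsection{Applications}

Together with the theorem of Anscombe and Jahnke recalled in the introduction, our results give the following.

\begin{corollary}
Theorems \ref{ThmTransfer} and \ref{ThmDefect} describe the stably embedded elementary pairs of every NIP Henselian valued field. A Henselian valued field with NIP residue field is NIP if and only if its theory has \TPs.
\end{corollary}

\begin{corollary}\label{CorDVF}
Let $\K$ be a complete discretely valued field of characteristic $0$. All types over $\K$ are definable if and only if all types over its residue field are definable.
\end{corollary}

\begin{proof}
The field $\K$ is maximal and of type (A) or (D), and all types over the ordered group $\mathbb{Z}$ are definable. Every elementary extension of $k_K$ embeds elementarily, over $k_K$, in the residue field of an elementary extension of $\K$. Apply Fact \ref{FactBaur} and Theorem \ref{ThmTransfer}.
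\end{proof}

For example, let $k$ be separably closed of characteristic $p$, with any degree of imperfection. Then all types over the fraction field of a Cohen ring of $k$, or over any of its finite extensions, are definable. In positive characteristic, the principle can fail without any enrichment.

\begin{proposition}\label{PropPure}
Let $\K$ be $\mathbb{F}_q((t))$ or $\mathbb{F}_p((t^{\mathbb{R}}))$, in the language of valued fields. Every elementary extension of $\K$ satisfies \textup{(II)}, but some elementary extension does not satisfy \textup{(I)}.
\end{proposition}

\begin{proof}
Both fields are maximal with finite residue field, and all types over the ordered groups $\mathbb{Z}$ and $\mathbb{R}$ are definable. This gives (II). Since $\K$ has only $|K|$ definable sets, it suffices by compactness to find a set $A\subseteq K$ of size $|K|$ and a formula whose instances cut out every subset of every finite subset of $A$.

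The field $\mathbb{F}_p((t^{\mathbb{R}}))$ is perfect and has a Galois extension of degree $p$. So we can take $A=K$ by Lemma \ref{LemShatter}.

For $K=\mathbb{F}_q((t))$, let $\ell:K\to\mathbb{F}_p$ send a series to the trace of its constant coefficient. Then
\[\ker\ell=\wp(K)+tK^p+\dots+t^{p-1}K^p.\]
Indeed, $\ell$ vanishes on the right-hand side. Conversely, $\wp(K)$ contains the maximal ideal and the constants of trace $0$, and every monomial with negative exponent is congruent modulo $\wp(K)$ to one with exponent prime to $p$. So $\ker\ell$ is definable. The $\mathbb{F}_p$-bilinear form $\ell(xy)$ is non-degenerate. Hence, if $x_1,\dots,x_n$ are linearly independent over $\mathbb{F}_p$, the map $y\mapsto(\ell(x_iy))_i$ is onto $\mathbb{F}_p^n$. Take for $A$ an $\mathbb{F}_p$-basis of $K$, with the formula $xy\in\ker\ell$.
\end{proof}

In particular, all types over a non-archimedean local field are definable if and only if it has characteristic $0$.

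\begin{thebibliography}{HHM08}

\bibitem[ADJ24]{ADJ24} S.~Anscombe, P.~Dittmann and F.~Jahnke. Ax--Kochen--Ershov principles for finitely ramified henselian fields. \emph{Trans. Amer. Math. Soc.} 377, 2024. arXiv:2305.12145.

\bibitem[AJ24]{AJ24} S.~Anscombe and F.~Jahnke. Characterizing NIP henselian fields. \emph{J. Lond. Math. Soc.} 109, 2024. arXiv:1911.00309.

\bibitem[AK16]{AK16} S.~Anscombe and F.-V.~Kuhlmann. Notes on extremal and tame valued fields. \emph{J. Symb. Log.} 81, 2016. arXiv:1407.3759.

\bibitem[Bau82]{Bau82} W.~Baur. Die Theorie der Paare reell abgeschlossener K\"orper. In \emph{Logic and Algorithmic (Z\"urich, 1980)}, Monogr. Enseign. Math. 30, 1982.

\bibitem[Che76]{Che76} G.~Cherlin. \emph{Model Theoretic Algebra: Selected Topics}. Lecture Notes in Math. 521, Springer, 1976.

\bibitem[CH21]{CH21} A.~Chernikov and N.~Hempel. On $n$-dependent groups and fields II, with an appendix by M.~Bays. \emph{Forum Math. Sigma} 9, 2021.

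\bibitem[CD16]{CD16} P.~Cubides Kovacsics and F.~Delon. Definable types in algebraically closed valued fields. \emph{Math. Log. Q.} 62, 2016.

\bibitem[CHY26]{CHY26} P.~Cubides Kovacsics, M.~Hils and J.~Ye. Beautiful pairs. \emph{J. Reine Angew. Math.}, 2026. arXiv:2112.00651.

\bibitem[CY21]{CY21} P.~Cubides Kovacsics and J.~Ye. Pro-definability of spaces of definable types. \emph{Proc. Amer. Math. Soc. Ser. B} 8, 2021. arXiv:1905.11059.

\bibitem[Fle11]{Fle11} J.~Flenner. Relative decidability and definability in henselian valued fields. \emph{J. Symb. Log.} 76, 2011.

\bibitem[GS84]{GS84} Y.~Gurevich and P.~H.~Schmitt. The theory of ordered abelian groups does not have the independence property. \emph{Trans. Amer. Math. Soc.} 284, 1984.

\bibitem[HH19]{HH19} Y.~Halevi and A.~Hasson. Eliminating field quantifiers in strongly dependent henselian fields. \emph{Proc. Amer. Math. Soc.} 147, 2019. arXiv:1707.03188.

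\bibitem[HHM08]{HHM08} D.~Haskell, E.~Hrushovski and D.~Macpherson. \emph{Stable Domination and Independence in Algebraically Closed Valued Fields}. Lecture Notes in Logic 30, Cambridge University Press, 2008.

\bibitem[HeH26]{HeH26} Z.~He and M.~Hils. On separable pairs of fields and beautiful pairs of separably closed valued fields. arXiv:2610.18753, 2026.

\bibitem[JS20]{JS20} F.~Jahnke and P.~Simon. NIP henselian valued fields. \emph{Arch. Math. Logic} 59, 2020.

\bibitem[KSW11]{KSW11} I.~Kaplan, T.~Scanlon and F.~O.~Wagner. Artin--Schreier extensions in NIP and simple fields. \emph{Israel J. Math.} 185, 2011.

\bibitem[Kuh04]{Kuh04} F.-V.~Kuhlmann. Value groups, residue fields, and bad places of rational function fields. \emph{Trans. Amer. Math. Soc.} 356, 2004.

\bibitem[Mat86]{Mat86} H.~Matsumura. \emph{Commutative Ring Theory}. Cambridge University Press, 1986.

\bibitem[Pas89]{Pas89} J.~Pas. Uniform $p$-adic cell decomposition and local zeta functions. \emph{J. Reine Angew. Math.} 399, 1989.

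\bibitem[Poi00]{Poi00} B.~Poizat. \emph{A Course in Model Theory}. Springer, 2000.

\bibitem[Rid17]{Rid17} S.~Rideau. Some properties of analytic difference valued fields. \emph{J. Inst. Math. Jussieu} 16, 2017.

\bibitem[Rid19]{Rid19} S.~Rideau. Imaginaries and invariant types in existentially closed valued differential fields. \emph{J. Reine Angew. Math.} 750, 2019. arXiv:1508.07935.

\bibitem[Sim15]{Sim15} P.~Simon. \emph{A Guide to NIP Theories}. Lecture Notes in Logic 44, Cambridge University Press, 2015.

\bibitem[Sot25]{Sot25} P.~A.~Soto Moreno. Relative quantifier elimination for separable-algebraically maximal Kaplansky fields. arXiv:2505.07418, 2025.

\bibitem[Tou24]{Tou24} P.~Touchard. Stably embedded submodels of Henselian valued fields. \emph{Arch. Math. Logic} 63, 2024. arXiv:2005.02363.

\end{thebibliography}

\end{document}
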